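\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\End}{End}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\csp}[1]{\mathrm{CSP}(#1)}
\newcommand{\alien}[1]{\mathrm{CSP}_{\leq #1}(\cA \cup \cB)}
\newcommand{\ppk}[1]{\langle \cA \cup \cB \rangle_{\leq #1}}
\newcommand{\NEQ}{\mathrm{NEQ}}
\newcommand{\REP}{\mathrm{REP}}
\newcommand{\Poly}{\textnormal{\textsf{P}}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\FPT}{\textnormal{\textsf{FPT}}}
\newcommand{\pNP}{\textnormal{\textsf{pNP}}}

\title{Short Proofs of the Dichotomies for\\ CSPs with Few Alien Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
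\maketitle

\begin{abstract}
Jonsson, Lagerkvist, and Osipov studied constraint satisfaction over a language $\cA$ when at most $k$ constraints may come from a second, \emph{alien} language $\cB$. They proved an \FPT{} versus \pNP{} dichotomy for finite domains, together with finer classifications for Boolean and equality languages. We give short combinatorial proofs of all three results, assuming only the corresponding dichotomies without alien constraints. Over a finite domain there is one algorithm, and any instance on which it errs yields a hardness gadget. This also shows that the problem is in \Poly{} or \NP-complete for each fixed $k$. For equality languages, a few explicit formulas replace the classification of singleton expansions and the clone theory behind it.
\end{abstract}

\section{Introduction}

In the \emph{constraint satisfaction problem} $\csp{\cA}$ we look for values of variables that satisfy given constraints, each using a relation from a fixed language $\cA$. Its complexity is known for Boolean languages~\cite{Schaefer}, for all languages over finite domains~\cite{Bulatov,Zhuk}, and for equality languages, whose relations are first-order definable in $(\Nat;=)$~\cite{BK}. These results do not say what happens when an instance over a tractable language is mixed with a handful of other constraints.

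Jonsson, Lagerkvist, and Osipov~\cite{JLO} addressed this question by allowing $k$ constraints from an \emph{alien} language $\cB$. They showed that over a finite domain the problem is either fixed-parameter tractable in $k$ or \NP-hard for some constant $k$. For Boolean and equality languages they also determined the values of $k$ for which it is hard. We reprove these three theorems in full. The only classification results that we use are the ones cited in the previous paragraph.

Section~\ref{sec:tools} contains two tools. The first is the branching algorithm of~\cite{JLO}, specialised to constants. The second says that every satisfiable finite-domain instance has a solution whose values can be simulated as constants, at the price of the alien constraints in that instance. Its gadget adapts the standard one for adding constants to a core~\cite{BJK}, which also underlies the hardness proof in~\cite{JLO}. In place of a core we take a solution that is maximal under the endomorphisms of $\cA$. This choice is akin to discarding homomorphically dominated templates in the generalized CSPs of Bienvenu et al.~\cite{BCLW}.

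In Section~\ref{sec:finite} the parameterized dichotomy follows from these tools in one paragraph. No reduction to a core and no definability theory is needed, and the same paragraph gives a dichotomy for each fixed $k$, which~\cite{JLO} does not obtain for general finite domains. The Boolean classification takes one more paragraph, in place of a case analysis of definable constants and closure under complement.

Section~\ref{sec:equality} treats equality languages, where the saving is largest. The proof in~\cite{JLO} imports the classification of singleton expansions by Osipov and Wahlstr\"om~\cite[Section~7]{OW}. That classification rests on the study by Bodirsky, Chen, and Pinsker~\cite{BCP} of the clones containing all permutations; see also Haddad and Rosenberg~\cite{HR}. We ask only whether merging two values can destroy a tuple. If it can, then a few constants simulate disequality. If it cannot, then a non-Horn language defines the relation ``two entries coincide'', which encodes 3-SAT in the presence of constants. This second case is a relational form of S\l{}upecki's completeness criterion~\cite{Slupecki}, and related hardness results are known for positive quantified equality constraints~\cite{BC,ZMW}. We prove it from scratch. From~\cite{JLO} we keep the choice of the threshold and the link between constants and all-different relations (Lemma~\ref{lem:neq}), again with proofs. Section~\ref{sec:discussion} closes with some consequences.

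\section{Preliminaries}
\label{sec:prelims}

As in~\cite{JLO}, we assume that $\Poly \neq \NP$. A \emph{language} is a finite set of relations over a common domain $D$. An instance of $\csp{\cA}$ consists of finitely many variables and constraints $R(x_1,\dots,x_m)$ with $R \in \cA$. A \emph{solution} is a map from the variables to $D$ that satisfies every constraint. For languages $\cA$ and $\cB$ over the same domain we study the following problem.

\begin{quote}
$\alien{}$\\
\textbf{Instance:} An integer $k$ and an instance of $\csp{\cA\cup\cB}$ with at most $k$ constraints from $\cB$, called \emph{alien}.\\
\textbf{Question:} Is there a solution?
\end{quote}

We write $\alien{k}$ when $k$ is fixed. The problem $\alien{}$ is in \FPT{} if it can be solved in time $f(k)\cdot|I|^{O(1)}$ on instances $I$, for a computable $f$. It is \emph{\pNP-hard} if $\alien{k}$ is \NP-hard for some $k$. Throughout, $r$ is an upper bound on the arities in $\cB$.

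For finite $S \subseteq D$, the language $\cC_S$ consists of the \emph{constants} $\{(a)\}$ with $a \in S$, and we write its constraints as $x=a$. A constant used as an argument stands for a variable constrained in this way. An \emph{endomorphism} of $\cA$ is a map $D \to D$ that, applied entrywise, sends each relation of $\cA$ into itself. The set of these maps is $\End(\cA)$. A language over a finite domain is a \emph{core} if all its endomorphisms are bijective.

A \emph{pp-definition} is an existentially quantified conjunction of constraints and equalities. A pp-definable relation can be used in a reduction by substituting its definition, where equalities are removed by identifying variables. The set $\ppk{k}$ consists of the relations having a pp-definition over $\cA\cup\cB$ with at most $k$ alien constraints.

A relation or language is \emph{$a$-valid} if it is preserved by the constant map with value $a$. In particular, the empty relation is $a$-valid. A Boolean language is \emph{Schaefer} if it is preserved by one of the operations minimum, maximum, majority, and $x\oplus y\oplus z$. An \emph{equality language} is a language over $\Nat=\{0,1,\dots\}$ preserved by all permutations of $\Nat$. It is \emph{Horn} if it is preserved by an injection $\Nat^2 \to \Nat$. We rely on the following classical results.

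\begin{theorem}
\label{thm:classical}
Let $\Gamma$ be a language.
\begin{enumerate}
\item[(a)] \textnormal{(Bulatov~\cite{Bulatov}, Zhuk~\cite{Zhuk})} If the domain is finite, then $\csp{\Gamma}$ is in \Poly{} or \NP-complete.
\item[(b)] \textnormal{(Schaefer~\cite{Schaefer})} If $\Gamma$ is Boolean, then $\csp{\Gamma}$ is in \Poly{} when $\Gamma$ is $0$-valid, $1$-valid, or Schaefer, and \NP-complete otherwise.
\item[(c)] \textnormal{(Bodirsky and K\'ara~\cite{BK})} If $\Gamma$ is an equality language, then $\csp{\Gamma}$ is in \Poly{} when $\Gamma$ is $0$-valid or Horn, and \NP-complete otherwise.
\end{enumerate}
\end{theorem}

\section{General Tools for Alien Constraints}
\label{sec:tools}

We first show that constants can replace alien constraints.

\begin{lemma}
\label{lem:branch}
Let $S \subseteq D$ be finite and suppose that $\csp{\cA\cup\cC_S}$ is in \Poly. There is an \FPT{} algorithm that accepts every instance of $\alien{}$ having a solution with values in $S$, and that rejects every unsatisfiable instance.
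\end{lemma}

\begin{proof}
Let $X$ be the set of the at most $rk$ variables in alien constraints. For every map $\alpha\colon X \to S$ that satisfies the alien constraints, replace them by the constraints $x=\alpha(x)$ for $x \in X$, and solve the resulting instance of $\csp{\cA\cup\cC_S}$. Accept if one of these instances is satisfiable.
\end{proof}

Over a finite domain, alien constraints can in turn replace constants.

\begin{lemma}
\label{lem:gadget}
Let $D$ be finite and let $J$ be a satisfiable instance of $\alien{k}$. Then $J$ has a solution with image $S$ such that $\csp{\cA\cup\cC_S}$ reduces to $\alien{k}$ in polynomial time.
\end{lemma}

\begin{proof}
For solutions $s,t$ of $J$, write $s \to t$ if $t=e\circ s$ for some $e\in\End(\cA)$. This is a preorder on a finite nonempty set, so we can choose a solution $s$ such that $s\to t$ always implies $t\to s$. Let $S$ be its image. Let $G$ be the instance with variables $z_a$, $a \in D$, and constraints
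\begin{enumerate}
\item[(i)] $R(z_{a_1},\dots,z_{a_m})$ for every $R\in\cA$ and every $(a_1,\dots,a_m)\in R$, and
\item[(ii)] $R(z_{s(x_1)},\dots,z_{s(x_m)})$ for every alien constraint $R(x_1,\dots,x_m)$ of $J$.
\end{enumerate}
It has at most $k$ alien constraints, and $z_a\mapsto a$ solves it. Given an instance $I$ of $\csp{\cA\cup\cC_S}$, form $I'$ from the disjoint union of $I$ and $G$ by deleting each constraint $x=a$ and identifying $x$ with $z_a$.

A solution of $I$ together with $z_a \mapsto a$ solves $I'$. Conversely, let $g$ solve $I'$. By (i), the map $e(a)=g(z_a)$ is an endomorphism of $\cA$. Thus $e\circ s$ satisfies the $\cA$-constraints of $J$, and by (ii) it satisfies the alien ones. So $s\to e\circ s$, and the choice of $s$ gives $e'\in\End(\cA)$ with $e'\circ e\circ s=s$. This says that $e'(g(z_a))=a$ for all $a\in S$. Hence $e'\circ g$ satisfies both the $\cA$-constraints and the constant constraints of $I$.
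\end{proof}

\section{Finite-Domain Languages}
\label{sec:finite}

We apply the two lemmas first to arbitrary finite domains and then to the Boolean domain.

\subsection{Parameterized Dichotomy}

Parts 1 and 2 below are the finite-domain results of~\cite{JLO}. Part 3 is a by-product of the proof.

\begin{theorem}
\label{thm:finite}
Let $\cA$ and $\cB$ be languages over a finite domain $D$.
\begin{enumerate}
\item $\alien{}$ is in \FPT{} or \pNP-hard.
\item Suppose that $\cA\cup\cB$ is a core. If $\csp{\cA\cup\cC_D}$ is in \Poly, then $\alien{}$ is in \FPT. Otherwise $\alien{p}$ is \NP-hard, where $p=\sum_{R\in\cB}|R|$.
\item For every $k$, the problem $\alien{k}$ is in \Poly{} or \NP-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the algorithm of Lemma~\ref{lem:branch} for every $S\subseteq D$ such that $\csp{\cA\cup\cC_S}$ is in \Poly, and accept if some run accepts. This takes \FPT{} time and never accepts an unsatisfiable instance. Suppose that it rejects a satisfiable instance $J$ with at most $k$ alien constraints. Then the set $S$ that Lemma~\ref{lem:gadget} provides for $J$ was not tried. So $\csp{\cA\cup\cC_S}$ is \NP-hard by Theorem~\ref{thm:classical}(a), and therefore so is $\alien{k}$. Thus, for each $k$, either the algorithm decides $\alien{k}$ or this problem is \NP-hard. Parts 1 and 3 follow.

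The first claim of part 2 is Lemma~\ref{lem:branch} with $S=D$. For the second, let $J$ have variable set $D$ and a constraint $R(a_1,\dots,a_m)$ for each tuple of each $R\in\cA\cup\cB$. Its solutions are the endomorphisms of the core $\cA\cup\cB$, so they all have image $D$. Lemma~\ref{lem:gadget} now reduces the \NP-hard problem $\csp{\cA\cup\cC_D}$ to $\alien{p}$.
\end{proof}

\subsection{Classification of Boolean Languages}

Over two elements, it only matters how many alien constraints are needed to exclude both constant assignments.

\begin{theorem}
\label{thm:boolean}
Let $\cA$ and $\cB$ be Boolean languages with $\csp{\cA}$ in \Poly{} and $\csp{\cA\cup\cB}$ \NP-hard.
\begin{enumerate}
\item If $\cA$ is Schaefer, then $\alien{}$ is in \FPT.
\item If $\cA$ is not Schaefer, $\cA$ is both $0$-valid and $1$-valid, and each relation of $\cB$ is $0$-valid or $1$-valid, then $\alien{1}$ is in \Poly{} and $\alien{2}$ is \NP-hard.
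\item In all remaining cases, $\alien{1}$ is \NP-hard.
\end{enumerate}
\end{theorem}

The validity condition on $\cB$ in case 2 is taken relation by relation, as in the proof in~\cite{JLO}. The statement there also asks for a relation in $\cB$ that is only $0$-valid and one that is only $1$-valid. This is automatic, since $\csp{\cA\cup\cB}$ is \NP-hard.

\begin{proof}
By Theorem~\ref{thm:classical}(b), $\csp{\cA\cup\cC_{\{0,1\}}}$ is in \Poly{} if $\cA$ is Schaefer and is \NP-hard otherwise. Lemma~\ref{lem:branch} gives case 1, so assume that $\cA$ is not Schaefer. By Lemma~\ref{lem:gadget}, $\alien{k}$ is \NP-hard as soon as one of its satisfiable instances has no constant solution. As $\csp{\cA\cup\cB}$ is \NP-hard, for each $a\in\{0,1\}$ some nonempty $R_a\in\cA\cup\cB$ omits $(a,\dots,a)$. Applying $R_0$ and $R_1$ to disjoint tuples of distinct variables gives such an instance for $k=2$. In case 3 we get $k=1$: either one of $R_0,R_1$ can be chosen from $\cA$, or a single relation of $\cB$ omits both constant tuples and one constraint suffices. In case 2, every satisfiable instance of $\alien{1}$ has a constant solution, so we need only try two assignments.
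\end{proof}

\section{Equality Languages}
\label{sec:equality}

Let $D_n=\{0,\dots,n-1\}$. For an equality language $\cA$, put $\cA^+_n=\cA\cup\cC_{D_n}$, and let $\cA|_n$ be the language over $D_n$ obtained by restricting each relation of $\cA$ to $D_n$. For a language $\Gamma$ over $D_n$, put $\Gamma^+=\Gamma\cup\cC_{D_n}$. We first study these expansions by constants and then return to alien constraints.

\subsection{Adding Constants}

Call a language \emph{positive} if every map from its domain to itself is an endomorphism. Call a relation \emph{trivial} if it is empty or is defined by a possibly empty conjunction of equalities between coordinates.

\begin{lemma}
\label{lem:positive}
Let $\Gamma$ be a positive language over $D_n$. Then $\csp{\Gamma^+}$ is in \Poly{} or \NP-hard. It is \NP-hard if $n\geq3$ and $\Gamma$ contains a nontrivial relation.
\end{lemma}

\begin{proof}
The case $n=1$ is immediate, and $n=2$ is covered by Theorem~\ref{thm:classical}(b). If all relations are trivial, we identify the variables forced to be equal and look for an empty relation or a clash of constants. So let $n\geq 3$ and let $R\in\Gamma$ be nontrivial. Write $\REP_m$ for the set of tuples in $D_n^m$ with a repeated entry.

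\smallskip\noindent
\emph{Step 1: $R$ pp-defines $\REP_m$ for some $3\leq m\leq n$.}
After deleting duplicate coordinates, we may assume that any two coordinates differ in some tuple of $R$. Choose $t=(t_1,\dots,t_\ell)\notin R$ with as few distinct values as possible. After a permutation, its set of values is $D_m$. We have $m\geq2$, since $R$ is nonempty and hence contains all constant tuples. If $m\geq3$, then $R(x_{t_1},\dots,x_{t_\ell})$ defines $\REP_m(x_0,\dots,x_{m-1})$ by the choice of $t$.

Suppose that $m=2$. By positivity, $F=R\cap\{0,1\}^\ell$ is closed under complement and separates any two coordinates. If $F$ were also closed under entrywise $\wedge$, it would be all of $\{0,1\}^\ell$ and would contain $t$. So there are $a,b\in F$ with $a\wedge b\notin R$. Put
\[
Q(x_{00},x_{01},x_{10},x_{11})\;\equiv\;R(x_{a_1b_1},\dots,x_{a_\ell b_\ell}).
\]
Then $Q(x,x,y,y)$ and $Q(x,y,x,y)$ always hold, since they describe images of $a$ and $b$. Moreover, $Q(x,y,z,w)$ implies $w\in\{x,y,z\}$. Otherwise, mapping $w$ to $1$ and everything else to $0$ would give $a\wedge b\in R$. Now let
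\[
M(u,x,y)\;\equiv\;\exists w\colon Q(x,u,w,y)\wedge Q(y,w,u,x).
\]
This holds if $u=x$ (take $w=y$) and if $u=y$ (take $w=x$). It fails if $u,x,y$ are distinct, because the two conjuncts then force $w=y$ and $w=x$. Consequently,
\[
\REP_3(x,y,z)\;\equiv\;\exists u\colon M(u,x,y)\wedge M(u,y,z)\wedge M(u,z,x).
\]
Indeed, a repeated value serves as $u$, whereas for distinct $x,y,z$ the value $u$ would have to lie in $\{x,y\}\cap\{y,z\}\cap\{z,x\}=\emptyset$.

\smallskip\noindent
\emph{Step 2: $\REP_m$ and constants encode 3-SAT.}
For $i\in D_m$, applying $\REP_m$ to $x$ and the $m-1$ constants of $D_m\setminus\{i\}$ says that $x\in D_m\setminus\{i\}$. Conjunctions of such constraints confine a variable to any two-element subset of $\{0,1,2\}$. On $\{0,1,2\}$, the formula $\rho(x,y,z)\equiv\REP_m(x,y,z,3,\dots,m-1)$ says that two of $x,y,z$ coincide. For $x,y,u,v\in\{0,1\}$ we thus have
\[
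(x=y\,\vee\,u=v)\;\equiv\;\exists p\in\{0,2\}\ \exists q\in\{1,2\}\colon \rho(x,y,p)\wedge\rho(u,v,q)\wedge\rho(2,p,q),
\]
as the three conjuncts say $p=2\Rightarrow x=y$, $q=2\Rightarrow u=v$, and $p=2\vee q=2$. Finally, a clause $x_1=a_1\vee x_2=a_2\vee x_3=a_3$ over $\{0,1\}$ is equivalent to
\[
\exists y,y'\in\{0,1\}\colon (x_1=a_1\vee y=0)\wedge(x_2=a_2\vee y=y')\wedge(x_3=a_3\vee y'=1).\qedhere
\]
\end{proof}

When positivity fails, we obtain a weak form of disequality.

\begin{lemma}
\label{lem:merge}
Let $\cA$ be an equality language such that $\cA|_n$ is not positive. By identifying and reordering variables in a relation of $\cA$, we can obtain a relation $T(x,y,\mathbf{z})$ of arity $m$, $2\leq m\leq n$, that holds when all entries are distinct and fails when $x=y$ is the only repetition.
\end{lemma}

\begin{proof}
Every map $D_n\to D_n$ is a composition of permutations and \emph{merges}, which send one element to another and fix the rest. Permutations preserve $\cA|_n$, so some merge sends a tuple $t=(t_1,\dots,t_\ell)$ of some $R\in\cA|_n$ outside $R$. Both merged values occur in $t$, since otherwise the merge acts on $t$ as a permutation does. After renaming, the values of $t$ are $0,\dots,m-1$, and the merged ones are $0$ and $1$. Take $T(x_0,\dots,x_{m-1})\equiv R(x_{t_1},\dots,x_{t_\ell})$, with $R$ now read over $\Nat$.
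\end{proof}

Either way, a bounded number of constants makes a non-Horn language hard.

\begin{lemma}
\label{lem:nonhorn}
If an equality language $\cA$ is not Horn, then $\csp{\cA^+_c}$ is \NP-hard for some $c\geq1$.
\end{lemma}

\begin{proof}
Let $n\geq3$ bound the arities in $\cA$, and suppose first that $\cA|_n$ is positive. Every tuple of length at most $n$ can be moved into $D_n$ by a permutation of $\Nat$. Hence $\cA$ is positive too, and a relation of $\cA$ is trivial whenever its restriction to $D_n$ is. Every operation preserves the trivial relations and $\cA$ is not Horn, so $\cA|_n$ contains a nontrivial relation. By Lemma~\ref{lem:positive}, $\csp{(\cA|_n)^+}$ is \NP-hard. It has the same yes-instances as $\csp{\cA^+_n}$, because a solution can be composed with any map $\Nat\to D_n$ that fixes $D_n$ pointwise.

Otherwise, take $T$ from Lemma~\ref{lem:merge}. The problem $\csp{\cA\cup\{\neq\}}$ is \NP-hard by Theorem~\ref{thm:classical}(c), and we reduce it to $\csp{\cA^+_{2n}}$. Fix disjoint tuples $\mathbf{b}$ and $\mathbf{b}'$, each listing $m-2$ distinct elements of $D_{2n}$. Replace every constraint $x\neq y$ by
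\[
T(x,y,\mathbf{b})\wedge T(x,y,\mathbf{b}').
\]
If $x=y$, then this common value is missing from $\mathbf{b}$ or from $\mathbf{b}'$, and the corresponding conjunct fails. So the new constraints imply the old ones. Conversely, a solution of the old instance can be permuted so as to avoid $D_{2n}$, and then it satisfies the new constraints.
\end{proof}

\subsection{Classification of Equality Languages}

Let $\NEQ_n$ be the set of tuples in $\Nat^n$ with pairwise distinct entries. The next lemma plays the role of Lemma~\ref{lem:gadget}. Its first two parts are due to~\cite{JLO}.

\begin{lemma}
\label{lem:neq}
Let $\cA$ and $\cB$ be equality languages and let $n\geq1$.
\begin{enumerate}
\item[(a)] If $\NEQ_n\in\ppk{k}$, then $\csp{\cA^+_n}$ reduces to $\alien{k}$ in polynomial time.
\item[(b)] If $\NEQ_{n+1}\notin\ppk{k}$, then every satisfiable instance of $\alien{k}$ has a solution with values in $D_n$.
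\item[(c)] If both hypotheses hold, then every satisfiable instance of $\csp{\cA^+_n}$ has a solution with values in $D_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given an instance $I$, form $I'$ by adding the definition of $\NEQ_n(z_0,\dots,z_{n-1})$ on new variables, deleting each constraint $x=a$, and identifying $x$ with $z_a$. A solution of $I$ extends to $I'$ with $z_a\mapsto a$. If $g$ solves $I'$, then some permutation $\pi$ sends each $g(z_a)$ to $a$, and $\pi\circ g$ solves $I$.

(b) Choose a solution $s$ with as few values as possible, say with image $D_m$, and replace each variable $x$ by $z_{s(x)}$. The resulting conjunction holds for all injective assignments to $z_0,\dots,z_{m-1}$, and by minimality for no others. So it defines $\NEQ_m$. If $m>n$, then quantifying all but $n+1$ variables defines $\NEQ_{n+1}$, a contradiction.

(c) By (b), the solution $g$ in the proof of (a) can be chosen with at most $n$ values. These are the $n$ values $g(z_a)$, so $\pi\circ g$ takes values in $D_n$.
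\end{proof}

The classification now follows.

\begin{theorem}
\label{thm:equality}
Let $\cA$ and $\cB$ be equality languages with $\csp{\cA}$ in \Poly{} and $\csp{\cA\cup\cB}$ \NP-hard.
\begin{enumerate}
\item If $\cA$ is Horn, then $\alien{}$ is in \FPT.
\item If $\cA$ is not Horn, then $\alien{}$ is \pNP-hard. Moreover, there is an integer $c$, depending only on $\cA$, such that $\alien{k}$ is \NP-hard if $\NEQ_c\in\ppk{k}$ and is in \Poly{} otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cA$ be Horn. Injections preserve $=$ and $\neq$, so $\csp{\cA\cup\{=,\neq\}}$ is in \Poly{} by Theorem~\ref{thm:classical}(c). Enumerate the patterns of equalities among the at most $rk$ variables in alien constraints. For each pattern that satisfies these constraints, replace them by the equalities and disequalities describing the pattern, and solve the resulting instance. This proves part 1.

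Let $\cA$ be non-Horn. By Lemma~\ref{lem:nonhorn}, there is a least $c\geq1$ such that $\csp{\cA^+_c}$ is \NP-hard. If $\NEQ_c\in\ppk{k}$, then $\alien{k}$ is \NP-hard by Lemma~\ref{lem:neq}(a). This does happen for some $k$. Indeed, since $\csp{\cA\cup\cB}$ is \NP-hard, some nonempty relation of $\cA\cup\cB$ has no constant tuple. Lemma~\ref{lem:neq}(b) with $n=k=1$ then gives $\NEQ_2\in\ppk{1}$, and $\binom{c}{2}$ copies of $\NEQ_2$ define $\NEQ_c$.

Finally, suppose that $\NEQ_c\notin\ppk{k}$. As $x=x$ defines $\NEQ_1$, there is an $n$ with $1\leq n<c$ such that $\ppk{k}$ contains $\NEQ_n$ but not $\NEQ_{n+1}$. By Lemma~\ref{lem:neq}(c), the problems $\csp{\cA^+_n}$ and $\csp{(\cA|_n)^+}$ have the same yes-instances.

We claim that $\cA|_n$ is positive. If not, take $T$ from Lemma~\ref{lem:merge}. For each $a\in D_n$, impose $T(x,a,\mathbf{b}_a)$, where $\mathbf{b}_a$ lists $m-2$ distinct elements of $D_n\setminus\{a\}$. This instance of $\csp{\cA^+_n}$ is satisfied by $x=n$ but by no $x\in D_n$, which is a contradiction.

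By Lemma~\ref{lem:positive}, $\csp{\cA^+_n}$ is therefore in \Poly{} or \NP-hard. Since $n<c$, it is in \Poly. By Lemma~\ref{lem:neq}(b), the algorithm of Lemma~\ref{lem:branch} with $S=D_n$ decides $\alien{k}$, and for fixed $k$ it runs in polynomial time.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The appeal to Bulatov and Zhuk in Theorem~\ref{thm:finite} cannot be avoided, since the case $\cB=\emptyset$ is their theorem. Theorems~\ref{thm:boolean} and~\ref{thm:equality} do not use it.

One motivation in~\cite{JLO} was the complexity of testing whether a constraint is redundant in an instance of $\csp{\cA}$, and whether one instance implies or is equivalent to another. The reductions given there show that these three problems are polynomial-time Turing equivalent to the family of problems $\mathrm{CSP}_{\leq1}(\cA\cup\{\bar R\})$, where $\bar R$ is the complement of $R\in\cA$. By part 3 of Theorem~\ref{thm:finite}, each of the three is therefore in \Poly{} or \NP-hard under Turing reductions, for every finite-domain language $\cA$. For general finite domains our proof identifies the least hard $k$ only as the first one at which the algorithm errs. An algebraic description of this number would still be of interest.

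Lemma~\ref{lem:gadget} uses finiteness twice: to find a maximal solution, and to express the endomorphisms of $\cA$ by a finite instance. For equality languages, solutions with fewest values and permutations take over these two roles. Finding suitable replacements over $(\mathbb{Q};<)$ would be a step towards the classification of temporal languages proposed in~\cite{JLO}.

\begin{thebibliography}{99}

\bibitem{BCLW}
M.~Bienvenu, B.~ten Cate, C.~Lutz, and F.~Wolter.
Ontology-based data access: a study through disjunctive Datalog, CSP, and MMSNP.
In \emph{Proc.\ PODS}, 2013. arXiv:1301.6479.

\bibitem{BC}
M.~Bodirsky and H.~Chen.
Quantified equality constraints.
\emph{SIAM J.\ Comput.}, 39(8):3682--3699, 2010.

\bibitem{BCP}
M.~Bodirsky, H.~Chen, and M.~Pinsker.
The reducts of equality up to primitive positive interdefinability.
\emph{J.\ Symb.\ Log.}, 75(4):1249--1292, 2010.

\bibitem{BK}
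M.~Bodirsky and J.~K\'ara.
The complexity of equality constraint languages.
\emph{Theory Comput.\ Syst.}, 43(2):136--158, 2008.

\bibitem{Bulatov}
A.~Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proc.\ FOCS}, pages 319--330, 2017.

\bibitem{BJK}
A.~Bulatov, P.~Jeavons, and A.~Krokhin.
Classifying the complexity of constraints using finite algebras.
\emph{SIAM J.\ Comput.}, 34(3):720--742, 2005.

\bibitem{HR}
L.~Haddad and I.~G. Rosenberg.
Finite clones containing all permutations.
\emph{Canad.\ J.\ Math.}, 46(5):951--970, 1994.

\bibitem{JLO}
P.~Jonsson, V.~Lagerkvist, and G.~Osipov.
CSPs with few alien constraints.
In \emph{Proc.\ CP}, LIPIcs 307, pages 15:1--15:17, 2024. Extended version: arXiv:2408.12909.

\bibitem{OW}
G.~Osipov and M.~Wahlstr\"om.
Parameterized complexity of equality MinCSP.
arXiv:2305.11131, 2023.

\bibitem{Schaefer}
T.~J. Schaefer.
The complexity of satisfiability problems.
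In \emph{Proc.\ STOC}, pages 216--226, 1978.

\bibitem{Slupecki}
J.~S\l{}upecki.
A criterion of fullness of many-valued systems of propositional logic.
\emph{Studia Logica}, 30:153--157, 1972. Polish original published in 1939.

\bibitem{Zhuk}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{J.\ ACM}, 67(5):30:1--30:78, 2020.

\bibitem{ZMW}
D.~Zhuk, B.~Martin, and M.~Wrona.
The complete classification for quantified equality constraints.
arXiv:2104.00406, 2021.

\end{thebibliography}

\end{document}
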